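# THE CHOW-ROBBINS BOUNDARY UP TO ITS FIRST OSCILLATING TERM, USING A WIENER-HOPF FACTORIZATION

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the Chow-Robbins game one tosses a fair coin and is paid the fraction of heads on stopping. It is optimal to stop once heads minus tails reaches $k_n=\lceil\beta_n\rceil$, where $\beta_n$ is the real boundary of Dvoretzky (1967). Elton (2022) found $\beta_n$ through the term in $n^{-1/4}$, and Vecer (2026) proved Elton's conjecture that the remainder is $O(n^{-1/2})$. We find the next four terms explicitly, with remainder $O(n^{-11/8})$. The coefficient of $n^{-1/2}$ is $-7\alpha/24$, where $\alpha$ is the Shepp-Walker constant. The coefficient of $n^{-5/4}$ is a nonconstant periodic function of $\sqrt n$, so the expansion in powers of $n$ ends there. The resulting formula gives $k_n$ for all but $O(N^{7/24})$ values $n\le N$. For almost every real starting fortune, it gives the optimal rule at all but finitely many times.

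## 1. Introduction.

1.1. *Background.* Let $S_n$ be heads minus tails after $n$ tosses of a fair coin. The Chow-Robbins game, or $S_n/n$ problem, asks for the stopping time maximizing $E[S_\tau/\tau]$. In 1965, Chow and Robbins [3] showed that there is an optimal rule of the form "stop as soon as $S_n\ge k_n$". In 1967, Dvoretzky [5] allowed a real starting fortune $x$ and studied the Value
$$V(x,n)=\sup_\tau E\left[\frac{x+S_\tau}{n+\tau}\right],$$
where $\tau\ge0$ ranges over a.s. finite stopping times. He found numbers $0<\beta_1<\beta_2<\cdots$ such that $V(x,n)=x/n$ exactly when $x\ge\beta_n$, and such that it is optimal to stop at the first $j$ with $x+S_j\ge\beta_{n+j}$. We take $k_n=\lceil\beta_n\rceil$.

Shepp [14] and Walker [18] solved the Brownian problem in 1969, which gives $\beta_n\sim\alpha\sqrt n$. Here $\alpha=.8399236757\ldots$ is determined by $I_0=\alpha$, where
$$I_a=(1-\alpha^2)\int_0^\infty\lambda^ae^{\alpha\lambda-\lambda^2/2}\,d\lambda .$$
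The next term, $-1/2$, is the continuity correction of Chernoff and Petkau [2]; see Lai, Yao and AitSahlia [12]. Medina and Zeilberger [13], Häggström and Wästlund [9], and Christensen and Fischer [4] studied individual positions by computer.

Elton [6] proved that $\beta_n=\alpha\sqrt n-1/2+c_1n^{-1/4}+O(n^{-7/24})$, with $c_1$ as below. This determines $k_n$ for all but $O(N^{17/24})$ values $n\le N$. He conjectured the remainder $O(n^{-1/2})$. Vecer [17] recently proved this, reducing the number of exceptions to $O(N^{1/2})$. The only asymptotic result we take from this work is
$$\beta_n=\alpha\sqrt n-1/2+o(1).\tag{1.1}$$

1.2. *Sampling the walk at its first passage times.* Let $\sigma_j$ be the first time that $S$ reaches $j$. For a starting position $(x,n)$, put $X_j=(x+j,n+\sigma_j)$. Write $g(x,t)=x/t$ and $C(x,n)=E\,V(X_1)$. The following is a form of Elton's extended backward induction principle, and of the renewal identity in [17].

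LEMMA 1.1. We have $x<\beta_n$ if and only if $C(x,n)>x/n$. Also $C(x,n)\ge Eg(X_J)$ for every a.s. finite stopping time $J\ge1$ of the chain $X$, with equality for $J^*=\min\{j\ge1:x+j\ge\beta_{n+\sigma_j}\}$.

PROOF. Since $\beta$ increases, an optimal player who continues at a fortune $y$ does not stop before reaching $y+1$. This gives the equality for $J^*$, and gives $V=C$ when $x<\beta_n$. The inequalities $V\ge C\ge Eg(X_J)$ always hold, by the definition of $V$. □

1.3. *An explicit boundary, and a numerical comparison.* Let $r=I_{7/2}/I_{5/2}\approx2.17984$, and define
$$\hat\beta(t)=\alpha\sqrt t-\tfrac12+c_1t^{-1/4}+c_2t^{-1/2}+c_3t^{-3/4}+c_4t^{-1},$$
where
$$c_1=-2\zeta(-\tfrac12)\sqrt{\alpha/\pi}\approx.214981,\qquad c_2=-\frac{7\alpha}{24}\approx-.244978,$$
$$c_3=-\frac{\alpha^{3/2}}{12\sqrt\pi}\left[\zeta(\tfrac12)+\Big(18+\frac{38}{\alpha^2}-\frac{16r}{\alpha}\Big)\zeta(-\tfrac32)\right]\approx.080836,\qquad c_4=-\frac{\zeta(-\frac12)^2}{2\pi}\approx-.006878 .$$

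Christensen and Fischer fitted a formula to their computed thresholds for $n\le489241$, and listed the eight values of $n$ where it fails. At all eight, $\lceil\hat\beta(n)\rceil$ is correct. The table is only an illustration and is not used in any proof.

| $n$ | $k_n$ from [4] | $\hat\beta(n)$ | $n$ | $k_n$ from [4] | $\hat\beta(n)$ |
|---|---|---|---|---|---|
| 3195 | 48 | 47.00057 | 25257 | 134 | 133.00001 |
| 12923 | 96 | 95.00007 | 44653 | 178 | 177.00008 |
| 14312 | 101 | 100.00007 | 51434 | 191 | 190.00006 |
| 24880 | 133 | 132.00009 | 116342 | 287 | 286.00002 |

1.4. *Statement of main theorem.* Let $\omega(z)=\{z\}^2-\{z\}+1/6$, where $\{z\}$ is the fractional part. Put
$$\Phi(z)=-\frac{\alpha^{5/2}}{4\sqrt\pi}\sum_{j\ge1}j^{-3/2}\,\omega\Big(jz+\frac{j^2}{2\alpha^2}-\frac j2\Big),$$
$$c_5=\frac{\alpha^{5/2}}{8\sqrt\pi}\left[\frac{\zeta(\frac32)}{120}+\Big(\frac16-\frac{61}{6\alpha^2}+\frac{14}{3\alpha r}\Big)\zeta(-\tfrac12)+\Big(\frac1{30}-\frac{153}{5\alpha^2}-\frac{27}{10\alpha^4}+\frac{532+364\alpha^2}{15\alpha^3r}\Big)\zeta(-\tfrac52)\right].$$
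Numerically, $c_5\approx.1087$ and $|\Phi|<.04$.

THEOREM 1.2.
$$\beta_n=\hat\beta(n)+\Big[c_5+\Phi\big(\sqrt n/\alpha\big)\Big]n^{-5/4}+O(n^{-11/8}).$$

The function $\Phi$ is continuous with period 1. It is not constant, since only $j=1$ contributes to its first Fourier coefficient. So the limit points of $n^{5/4}(\beta_n-\hat\beta(n))$ fill an interval of positive length. A bounded finite combination of powers of $n$ converges. Hence the estimate $\beta_n=\hat\beta(n)+O(n^{-5/4})$ is best possible: *no finite combination of real powers of $n$ approximates $\beta_n$ within $o(n^{-5/4})$.*

THEOREM 1.3.

(a) $k_n=\lceil\hat\beta(n)\rceil$ for all but $O(N^{7/24})$ values $n\le N$.

(b) For every real starting fortune $u$ outside a set of Hausdorff dimension at most $4/5$, we have $\lceil\beta_n-u\rceil=\lceil\hat\beta(n)-u\rceil$ for all but finitely many $n$. That is, $\hat\beta$ eventually gives the optimal rule on the lattice $u+\mathbb Z$.

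(c) The formula $k_n=\lceil\alpha\sqrt n-1/2+c_1n^{-1/4}\rceil$ of [6] and [17] fails for $(7\alpha/12+o(1))\sqrt N$ values $n\le N$.

PROOF. (a) For large $d$, the inverse of $\hat\beta$ is a convergent series in powers of $d^{-1/2}$,
$$F(d)=\alpha^{-2}(d^2+d)-2c_1\alpha^{-3/2}\sqrt d+\cdots,$$
so $|F'''(d)|\asymp d^{-5/2}$. A failure at $n$ puts an integer $d$ between $\beta_n$ and $\hat\beta(n)$. By Theorem 1.2, $F(d)-n=O(d^{-3/2})$.

Huxley and Sargos [10] proved that if $|F'''|\asymp\lambda$ on $[H,2H]$ and $\delta<1/4$, then the number of integers $d$ there with $F(d)$ within $\delta$ of an integer is
$$O\big(H\lambda^{1/6}+H\delta^{1/3}+(\delta/\lambda)^{1/3}+1\big).$$
In our case this is $O(H^{7/12})$. Sum over dyadic $H\le\sqrt N$.

(b) A failure at $n$ confines $u$ modulo 1 to an interval of length $O(n^{-5/4})$. The $p$th powers of these lengths are summable for every $p>4/5$.

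(c) Let $F_1$ be the inverse of the three-term function. The slope of that function is asymptotic to $\alpha/(2\sqrt n)$, and $c_2=-\frac7{12}\cdot\frac\alpha2$. So a failure occurs exactly when $0<n-F_1(d)\le7/12+o(1)$ for some integer $d$. Again $|F_1'''(d)|\asymp d^{-5/2}$. Van der Corput's bound $O(H\lambda^{1/6}+H^{1/2}\lambda^{-1/6})$ [16, Theorem 5.11] shows that each Weyl sum of $F_1$ over a subinterval of $[H,2H]$ is $O(H^{11/12})$. Thus $F_1(d)$ is equidistributed modulo 1, and the count follows. □

The statement one would most like is that (a) has only finitely many exceptions. We have not proved this. It would follow if $\hat\beta(n)$ stayed at least $n^{-5/4}$ from the integers for large $n$. Some arithmetic information about $u=0$ is needed, because (b) is false for a dense $G_\delta$ of fortunes. Indeed, $c_5+\Phi>0$, so every tail of the sequence of intervals $(\hat\beta(n),\beta_n)$ has open dense union modulo 1.

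**2. First passage sums and fractional derivatives. Plan for the proof of Theorem 1.2.** We use the classical formulas [8, Chapters III and XIV]
$$Ee^{-\rho\sigma_j}=e^{-j\Lambda(\rho)},\qquad\Lambda(\rho)=\operatorname{arccosh}e^\rho=\sqrt{2\rho}\,\Big(1+\frac\rho6+\frac{\rho^2}{120}+\cdots\Big),$$
and, for positive $m\equiv j\pmod2$,
$$P(\sigma_j=m)=\frac jmP(S_m=j)=2p_j(m),\qquad p_j(m)=\frac1\pi\int_0^\infty e^{-my}\sin(j\arccos e^{-y})\,dy .$$
The integral defines $p_j(m)$ for all real $m>0$.

Write $e^{-j\Lambda(\rho)}=\sum_kP_k(j)\rho^{k/2}$, so that $P_k$ is a polynomial of degree at most $k$. As a function of $\sqrt y$, $\arccos e^{-y}$ is smooth with bounded derivatives. Taylor's formula under the integral therefore gives, for fixed $N\ge1$ and $i\ge0$, uniformly in $j\ge1$ and $m>0$,
$$\partial_m^i\Big[p_j(m)-\sum_{k<N}P_k(j)\frac{m^{-k/2-1}}{\Gamma(-k/2)}\Big]=O\big(j^Nm^{-N/2-1-i}\big).\tag{2.1}$$
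For $N=6$, the sum in (2.1) is
$$\frac j{\sqrt{2\pi}}\Big[m^{-3/2}-\Big(\frac14+\frac{j^2}2\Big)m^{-5/2}+\Big(\frac1{32}+\frac{5j^2}8+\frac{j^4}8\Big)m^{-7/2}\Big].\tag{2.2}$$
The case $N=1$ and the Gaussian bound for $P(S_m=j)$ give
$$\partial_m^ip_j(m)=O(jm^{-3/2-i}),\qquad P(\sigma_j>m)=O(jm^{-1/2}),\qquad P(\sigma_j=m)=O(1/m).\tag{2.3}$$

Fix a large integer $M$. The letter $c$ will denote exponents that do not depend on $M$. A *profile* is a continuous, compactly supported function $f$ which is zero on $(-\infty,0]$, smooth on $[0,\infty)$, and satisfies $\int s^if(s)\,ds=0$ for $0\le i<M$. It may have a corner at 0.

Let $f^{(a)}$ be the fractional derivative of $f$, that is, its convolution with the distribution $s_+^{-a-1}/\Gamma(-a)$. It is smooth for $s>0$. The vanishing moments give $f^{(a)}(s)=O(s^{-M-a-1})$ as $s\to\infty$.

LEMMA 2.1. Let $f$ be a profile. Uniformly for $\ell\ge1$, $j\ge1$ and $j/3\le s\le4j$,
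$$Ef\Big(s-\frac{\sigma_j}\ell\Big)=\sum_{k=0}^5P_k(j)\ell^{-k/2}f^{(k/2)}(s)-\frac2\ell f'(0+)\,p_j(\ell s)\,\omega\Big(\frac{\ell s-j}2\Big)+O\big(\ell^{-3}j^{-2}+\ell^{-7/2}j^{-1/2}\big).$$

PROOF. Write $f=f_1+f_2$ with $f_1\in C_c^\infty(\mathbb R)$ and $f_2$ supported in $[0,s/2]$. For large $s$ take $f_1=0$. For the remaining bounded range of $s$ and $j$, use one fixed decomposition with $f_2$ supported in $[0,1/6]$.

For imaginary $\rho$ and bounded $j$, we have $Ee^{-\rho\sigma_j}=\sum_{k\le5}P_k(j)\rho^{k/2}+O(|\rho|^3)$. Fourier inversion gives the formula for $f_1$, with no $\omega$ term.

Next put $G(m)=p_j(m)f_2(s-m/\ell)$. It is supported in an interval of length $O(\ell)$ ending at $\ell s$, on which $G^{(i)}=O(j^{-1/2}\ell^{-3/2-i})$. Also $G(\ell s)=0$. The Euler-Maclaurin formula gives
$$2\sum_{m\equiv j\ (2)}G(m)=\int G+2\,\omega\Big(\frac{\ell s-j}2\Big)G'(\ell s-)+O(j^{-1/2}\ell^{-7/2}).$$
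The middle term is the one claimed. In the integral, insert (2.1) with $N=6$. The sum produces the fractional derivatives of $f_2$. The remainder contributes $O(\ell^{-3})$ for bounded $j$. For large $j$ it contributes $O(\ell^{-3}j^{2-M})$, by the vanishing moments and (2.1) with $i=M$. □

The proof of Theorem 1.2 has three stages. In Section 3 we ignore the $\omega$ term and construct an approximate Value with a smooth boundary $b(t)$. In Section 4 we restore the $\omega$ term and compare with the true Value, which produces $\Phi$. In Sections 5 and 6 we identify the coefficients of $b$ by a Wiener-Hopf factorization. Section 7 combines the results.

**3. Approximating the Value near the boundary.** As in the Riesz decomposition, we look for a harmonic function plus the potential of a source on the stopping region. For the harmonic function, with constants $a_k$ to be chosen, take
$$h(x,t)=(1-\alpha^2)\int_0^1e^{\lambda x}(\cosh\lambda)^{-t}\Big(1+\sum_{k=0}^5a_k\lambda^{2+k/2}\Big)d\lambda .$$
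This is a weighted version of Vecer's lattice analog [17] of Shepp's integral. It satisfies $h(x,t)=Eh(x+1,t+\sigma_1)$.

Rescaling $\lambda$ by $\sqrt t$ gives an asymptotic expansion $h\sim\sum_it^{-1/2-i/4}\phi_i(x/\sqrt t)$ with smooth $\phi_i$. It is uniform for bounded $x/\sqrt t$, may be differentiated termwise, and begins
$$h=(1-\alpha^2)\int_0^\infty e^{\lambda x-\lambda^2t/2}\Big(1+\frac{t\lambda^4}{12}+\sum_{k=0}^3a_k\lambda^{2+k/2}\Big)d\lambda+O(t^{-5/2}).\tag{3.1}$$
Integration by parts gives $I_1=1$ and $I_{a+1}=\alpha I_a+aI_{a-1}$ for $a>0$. In particular $I_2=2\alpha$. So when $x-\alpha\sqrt t$ is bounded,
$$t^{3/2}(h-g)=\alpha(x-\alpha\sqrt t)^2+I_4/12+a_0I_2+O(t^{-1/4}).\tag{3.2}$$

Now, with constants $\tau_k$ and profiles $d_k$ to be chosen, put
$$T(x)=\alpha^{-2}\Big(x^2+\sum_{k=0}^5\tau_kx^{1-k/2}\Big),\qquad\ell(x)=\frac{2x}{\alpha^2},\qquad s(x,t)=\frac{T(x)-t}{\ell(x)},$$
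$$D(x,t)=\sum_{k=0}^5x^{-3-k/2}d_k\big(s(x,t)\big).$$
The approximate stopping region is $s\ge0$. Its boundary is $x=b(t)$, where $b$ is the inverse of $T$ near infinity.

Write $s=s(x,t)$ and $s_j=s(x+j,t)$. Then
$$s_j=\frac{j(2x+j)(1+O(1/x))+2xs}{2(x+j)},$$
so $j/3\le s_j\le4j$ when $-1/2\le s\le2$ and $x$ is large. By Lemma 2.1, the smooth part of the potential $\sum_{j\ge1}ED(x+j,t+\sigma_j)$ is
$$\Pi(x,t)=\sum_{j\ge1}\sum_{i,k=0}^5(x+j)^{-3-i/2}P_k(j)\,\ell(x+j)^{-k/2}d_i^{(k/2)}(s_j).$$

LEMMA 3.1. The $a_k,\tau_k,d_k$ can be chosen, with $\tau_0=1$, so that for large $x$ and uniformly for $-1/2\le s\le2$,
$$h+\Pi=g-R+O(x^{-6}),\qquad D=\max(R,0),$$
where $R=R(x,t)$ satisfies $R=2\alpha^4x^{-3}s\,(1+O(x^{-1/2}))$.

PROOF. Expand in powers of $x^{-1/2}$ at fixed $s$. For $j\le x$, the quantity $s_j-s-j$ is $O(j^2/x)$, and its expansion has coefficients polynomial in $j$ and $s$. By Taylor's formula, the $j$th term of $\Pi$ has coefficients $O(j^{c-M})$ and remainder $O(j^{c-M}x^{-6})$. The terms $j>x$ total $O(x^{c-M})$. Since $M$ is large, we get
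$$g-h-\Pi=\sum_{k=0}^5x^{-3-k/2}\Big[F_k(s)-\sum_{j\ge1}d_k(s+j)\Big]+O(x^{-6}),$$
where $F_k$ is smooth on $(-1,\infty)$ and involves only the profiles $d_i$ with $i<k$.

We have $x-\alpha\sqrt t=s-\frac12\sum\tau_kx^{-k/2}+O(1/x)$. By (3.2),
$$F_0=-\alpha^4(s-\tau_0/2)^2-\alpha^3(I_4/12+a_0I_2).$$
When $\tau_0=1$, the later functions have the form
$$F_k=\alpha^4\tau_k(s-\tfrac12)-\alpha^{3+k/2}I_{2+k/2}\,a_k+(\text{terms depending only on choices of index}<k).$$
Proceeding by induction, choose $\tau_k$ and $a_k$ so that
$$F_k(0)=F_k(1),\qquad\int_0^1F_k=0 .$$
For $k=0$ this gives $\tau_0=1$ and $F_0=-\alpha^4(s^2-s+1/6)$.

To complete the induction step, let $\tilde F$ be smooth and compactly supported on $[0,\infty)$, and equal to $F_k$ on $[0,3]$. Put $d_k(s)=\tilde F(s)-\tilde F(s+1)$ for $s\ge0$. Then $d_k(0)=0$, and
$$\int_0^\infty s^id_k=\int_0^1s^iF_k+\int_1^\infty\big(s^i-(s-1)^i\big)\tilde F .$$
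This vanishes for $i=0$. The polynomials $s^i-(s-1)^i$, $1\le i<M$, are linearly independent, so changing $\tilde F$ on $[3,4]$ makes the other moments vanish too. Thus $d_k$ is a profile.

For $-1/2\le s\le2$, the bracket above now telescopes to $R_k(s)=F_k(s)-F_k(s+1)$. We have $R_k(0)=0$, $R_k=d_k$ on $[0,2]$, and $R_0=2\alpha^4s$. Take $R=\sum_kx^{-3-k/2}R_k(s)$. □

In particular, $b(t)$ is a convergent series in powers of $t^{-1/4}$, beginning $\alpha\sqrt t-1/2$.

**4. Comparing with the true Value, using point masses.** In this section $n$ is a large integer, $|x-b(n)|\le1/n$, and the chain $X$ starts at $(x,n)$. Let $m_j$ be the largest integer $m\equiv j\pmod 2$ with $n+m\le T(x+j)$. Then $m_j\asymp j(x+j)$, and $m_j=j\ell(x)(1+O(j/x))$.

Call a stopping time $J\ge1$ *close* if $s(X_j)\le1/4$ for $j<J$, and $s(X_J)\ge-1/4$. A close time is a.s. finite by the law of the iterated logarithm, and satisfies $s(X_J)\le2$. By (1.1), $J^*$ is close. So is $\tilde J=\min\{j\ge1:s(X_j)\ge0\}$.

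LEMMA 4.1. Let $J$ be close, and let $\pi_j=P(J\ge j,\ \sigma_j=m_j)$. Then $\pi_j=O((xj)^{-3/2})$ for all $j\ge1$, and
$$\pi_j=2p_1(m_j)\big(1+O(jx^{-1/2})\big)\quad\text{for }j\le\sqrt x .$$

PROOF. Write $m=m_j$, and let $\lambda=\sup_{t\ge n}b'(t)=O(1/x)$. On the event defining $\pi_j$, the process $Y_i=2+\lambda i-S_i$ is at least 1 for $i<m$.

Let $\nu$ be its exit time from $[1,a]$, where $a=\min(\sqrt{m/2},1/(4\lambda))$. Then $0\le Y_\nu\le a+2$. Optional stopping gives
$$E\nu\le EY_\nu^2\le(a+2)EY_\nu,\qquad EY_\nu=2+\lambda E\nu .$$
Hence $EY_\nu\le4$ and $E\nu\le4(a+2)$. So $Y$ stays at least 1 up to time $m/2$ with probability at most $P(Y_\nu>a)+P(\nu>a^2)=O(1/a)$. Given the path up to that time, first passage to $j$ at exactly time $m$ has probability $O(1/m)$, by (2.3). Thus $\pi_j=O((m^{-1/2}+x^{-1})/m)=O((xj)^{-3/2})$.

The second claim is exact for $j=1$. For $2\le j\le\sqrt x$, let $\ell=\ell(x)$ and $\varrho=\sigma_j-\sigma_1$. This is independent of $\sigma_1$ and distributed as $\sigma_{j-1}$.

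If $\sigma_j=m$ and $\varrho\le\ell/2$, then $s(X_i)<-1/4$ for $1\le i<j$, so $J\ge j$. These paths contribute
$$E[2p_1(m-\varrho);\ \varrho\le\ell/2]=2p_1(m)\big(1+O(j\ell^{-1/2})\big),$$
because (2.3) gives $P(\varrho>\ell/2)=O(j\ell^{-1/2})$ and $E\min(\varrho,\ell)=O(j\sqrt\ell)$.

On the other contributing paths, $\varrho>\ell/2$, and also $\sigma_1>\ell/2$ because $J\ge2$. One of $\sigma_1,\varrho$ is at least $m/2$. Condition on the other one and apply (2.3). In either case the contribution is $O(j\ell^{-1/2}m^{-3/2})$. □

We cancel the $\omega$ terms of Lemma 2.1 by placing one point mass on each level. Let $\mu$ be the function which vanishes except at the positions $(x+j,n+m_j)$, $j\ge1$, where it equals
$$\mu_j=\omega\Big(\frac{T(x+j)-n-j}2\Big)\frac1{\ell(x+j)}\sum_{k=0}^5(x+j)^{-3-k/2}d_k'(0+)=O\big((x+j)^{-4}\big).$$

LEMMA 4.2. $\displaystyle C(x,n)-\frac xn=-R(x,n)-\sum_{j\le\sqrt x}2p_1(m_j)\mu_j+O(x^{-23/4}).$

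PROOF. At positions $(y,t)$ that the chain can visit, define
$$\tilde C(y,t)=h(y,t)+\sum_{i\ge1}E\,(D+\mu)(y+i,t+\sigma_i).$$
Suppose $y=x+j$ and $-1/2\le s(y,t)\le2$. Apply Lemma 2.1 to each term involving $D$. Since $t-n\equiv j\pmod2$, the $\omega$ term for index $i$ is $-2\mu_{j+i}\,p_i(T(y+i)-t)$. The point mass contributes $2\mu_{j+i}\,p_i(n+m_{j+i}-t)$. The two arguments of $p_i$ differ by less than 2, so these terms cancel up to $O(i^{-3/2}(y+i)^{-13/2})$.

These errors, and those of Lemma 2.1, sum to $O(y^{-6})$. By Lemma 3.1,
$$\tilde C=g-R+O(y^{-6})\qquad\text{for }-1/2\le s\le2.\tag{4.1}$$

The process $\tilde C(X_j)+\sum_{i=1}^j(D+\mu)(X_i)$ is a martingale. It is bounded up to any close time $J$, because $D+\mu=O(y^{-3})$ and $h$ is bounded for $y\le\sqrt t$. Optional stopping and (4.1) give
$$\tilde C(x,n)=Eg(X_J)+E\Big[\max(-R(X_J),0)+\sum_{1\le i<J}D(X_i)\Big]+\sum_j\pi_j\mu_j+O(x^{-6}).$$
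The bracket is nonnegative for $J^*$ and zero for $\tilde J$. By Lemma 1.1, $Eg(X_{J^*})=C\ge Eg(X_{\tilde J})$. For both times, Lemma 4.1 gives
$$\sum_j\pi_j\mu_j=\sum_{j\le\sqrt x}2p_1(m_j)\mu_j+O(x^{-23/4}).$$
We thus have matching upper and lower bounds for $\tilde C-C$. Now apply (4.1) at $(x,n)$. □

**5. Factoring along a tangent line.** The induction in Lemma 3.1 would express the coefficients of $b$ as iterated integrals. To evaluate them we use Spitzer's factorization [15]. Zeta values arise from it in a similar way for the Gaussian walk; see Chang and Peres [1], and Janssen and van Leeuwaarden [11], who also use Lerch's formula.

Let $x=b(t)$, $L=2\sqrt t/\alpha$ and $\varepsilon=L^{-1/2}$. Give the position $(x+j,\ t+L(j-v))$ the coordinates $(j,v)$. The line $v=0$ is nearly tangent to the boundary. Write
$$\theta=\partial_v=-L\partial_t,\qquad\xi=\partial_j+\partial_v=\partial_x,\qquad\zeta_a=\zeta(a)/\sqrt{2\pi}.$$
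In this section all series in $\varepsilon$ are formal, and analytic assertions refer to each coefficient. Let $q(j,v)$ be the expansion of $t^{3/2}(h-g)$. Its coefficients are polynomials in $j$ and $v$.

The kernel
$$K_i(u)=\sum_kP_k(i)\,\varepsilon^k\,u_+^{-k/2-1}/\Gamma(-k/2)$$
has Laplace transform $e^{-i\Lambda}$, where now $\Lambda=\Lambda(\varepsilon^2\theta)$. Here $i\ge0$ is an integer index. Let $K_i^{\rm odd}$ be the part with $k$ odd, and put $\chi(y)=\log\frac{\sinh(y/2)}{y/2}$. Define a power series $\Psi$ in $\varepsilon,\xi,\theta$ by
$$\log\Psi=\frac\xi2+\frac{\chi(\xi+\Lambda)+\chi(\xi-\Lambda)}2-{\sum_{i\ge1}}^{\zeta}\ \frac1i\int_0^iK_i^{\rm odd}(u)\,e^{\xi i-\theta u}\,du.\tag{5.1}$$
The last term is defined by expanding in $\xi$ and $\theta$, taking finite parts at $u=0$, and replacing each sum $\sum_i i^a$ by $\zeta(-a)$. Only half-odd exponents $a$ occur.

LEMMA 5.1. At $j=v=0$,
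$$\Psi q=O(\varepsilon^4),\qquad\xi\Psi q=\alpha^{-3}\zeta_{-5/2}\,\varepsilon^5+O(\varepsilon^6).$$

PROOF. *Step 1: the equation to be factored.* Let $\mathcal D(j,v)$ be the expansion of $t^{3/2}D$ modulo $\varepsilon^6$, as a distribution in $v$. Its coefficients are polynomial in $j$. The argument of the profiles is $(v+\gamma_j)L/\ell(x+j)$, where $L/\ell(x+j)=1+O(\varepsilon^2)$ and
$$\gamma_j=\frac{T(x+j)-t}L-j=\frac{j^2}{\alpha^2}\varepsilon^2+O(\varepsilon^3),\qquad\gamma_0=0 .$$
So only two derivatives of the profiles occur. The corner of $t^{3/2}D$ has slope $2\alpha+O(\varepsilon)$, and hence
$$\mathcal D=\mathcal D^\circ+w(j)\,\delta(v),\qquad w(j)=\alpha\gamma_j^2(1+O(\varepsilon))=\alpha^{-3}j^4\varepsilon^4+O(\varepsilon^5).$$
Here $\mathcal D^\circ$ is compactly supported, zero for $v<0$ and smooth on $[0,\infty)$, with $\mathcal D^\circ(0,0+)=0$. The change of variable is affine, so the first $M$ moments of $\mathcal D$ vanish.

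For $\eta\ge0$ put
$$\mathcal K^if(j,v)=\int K_i(u)f(j+i,v+i-u)\,du,\qquad W_\eta=-\sum_{i\ge0}e^{-\eta i}\mathcal K^i\mathcal D .$$
Fractional differentiation commutes with these Taylor expansions, so the $i$th term of $t^{3/2}\Pi$ expands to $\mathcal K^i\mathcal D$. Lemma 3.1 therefore says that
$$W_0=q\pmod{\varepsilon^6}\qquad\text{for }0<v<2.\tag{5.2}$$
On this interval, the $i$th term of $W_\eta$ and its $v$-derivatives are $O(i^{c-M})$. So $W_\eta$ is smooth up to $v=0+$, and has a Taylor expansion at $\eta=0$ to order $M-c$.

*Step 2: the factorization.* Let $\eta>0$ be small, and put $z=\eta-\partial_j$. Since $\partial_j$ is nilpotent on our polynomials, analytic identities for real $z>0$ remain valid for this $z$.

Identify a convolution in $v$ with its symbol, the factor by which it multiplies $e^{\theta v}$. Then $e^{-\eta}\mathcal K=e^{\theta-z-\Lambda}$. In the strip $0<\operatorname{Re}\theta<\eta$, we have $-\log(1-e^{-\eta}\mathcal K)=Z_++Z_-$, where
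$$Z_+=\sum_{i\ge1}\frac{e^{-zi}}i\int_{u\le i}K_i(u)e^{\theta(i-u)}du,\qquad Z_-=\int_0^\infty\kappa(y)e^{-\theta y}dy,\qquad\kappa(y)=\sum_{i\ge1}\frac{e^{-zi}}iK_i(i+y).$$
Put
$$\Omega=e^{-Z_+}=e^{Z_-}(1-e^{-\eta}\mathcal K).$$
By the first expression, $\Omega f(v)$ involves only arguments $\ge v$. By the second, it involves only arguments $\le v+1$. So $\Omega$ is given by a distribution on $[0,1]$.

Now $\Omega W_\eta=-e^{Z_-}\mathcal D$, and $\kappa$ is smooth on $[0,\infty)$. Letting $v\downarrow0$ gives
$$\Omega W_\eta=-\mathcal D^\circ-\kappa(0)w\qquad\text{at }v=0+.\tag{5.3}$$

*Step 3: dependence on $\sqrt z$.* For half-odd $a$, $y\ge0$ and $0<z<2\pi$, Lerch's formula [7, §1.11] states that
$$\sum_{i\ge1}(i+y)^ae^{-z(i+y)}=\Gamma(a+1)z^{-a-1}+\sum_{k\ge0}\zeta(-a-k,1+y)\frac{(-z)^k}{k!}.\tag{5.4}$$
Hence $\kappa=\kappa_0+\sqrt z\,\kappa_1$, where both parts are meromorphic at $z=0$ and smooth in $y$. Only a bounded range of $y$ enters $\Omega$. So likewise $\Omega=\Omega_0+\sqrt z\,\Omega_1$, where both parts are meromorphic in $z$ with values in the distributions on $[0,1]$.

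Let $\theta_\pm$ be the formal solutions of $\theta_\pm=z\pm\Lambda(\varepsilon^2\theta_\pm)$. They have the form $\theta_0\pm\sqrt z\,\theta_1$, with $\theta_0,\theta_1$ meromorphic in $z$, and
$$\theta_0=z+O(\varepsilon^2),\qquad\theta_1=\sqrt2\,\varepsilon\,(1+O(\varepsilon^2)).$$

We compute the Taylor series of $-Z_+$ at $\theta=0$. The even part of $K_i$ is supported at $u=0$ and has transform $\cosh i\Lambda$. With $\xi=\theta-z$, it contributes
$$\tfrac12\log\big[(1-e^{\xi-\Lambda})(1-e^{\xi+\Lambda})\big]=\tfrac12\log(\xi^2-\Lambda^2)+\frac\xi2+\frac{\chi(\xi+\Lambda)+\chi(\xi-\Lambda)}2 .$$
Weierstrass division gives $\xi^2-\Lambda^2=U(\theta_+-\theta)(\theta_--\theta)$, where $U=1-\frac23\varepsilon^4+O(\varepsilon^6)$ has coefficients polynomial in $z$ and $\theta$.

To the odd part apply (5.4) with $y=0$. The zeta terms give the last term of (5.1). The Gamma terms are what results from replacing the sum over $i$ by a finite-part integral over $(0,\infty)$. The transform of $-K_i^{\rm odd}/i$ is $\sum_{k\text{ odd}}i^{k-1}\Lambda^k/k!$, so by the convolution theorem these terms add up to
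$$\sum_{k\text{ odd}}\frac1{k!}\,\partial_z^{k-1}\frac{\Lambda(\varepsilon^2z)^k}{z-\theta}=\frac12\log\frac{\theta_+-\theta}{\theta_--\theta}.$$
The equality is Lagrange's inversion formula for $\log(\theta_\pm-\theta)$.

Altogether $\Omega=(\theta_+-\theta)\Psi_z$, where $\Psi_z$ is $U^{1/2}\Psi$ with $\xi=\theta-z$. The Taylor coefficients of $\Psi_z$ in $\theta$ are analytic at $z=0$. Therefore
$$\Omega_1=\theta_1\Psi_z,\qquad\Omega_0=(\theta_0-\theta)\Psi_z .$$
The first relation shows that $\Psi_z$ is itself given by a distribution on $[0,1]$, meromorphic in $z$. Its moments have no pole at $z=0$. A compactly supported distribution is determined by its moments, so $\Psi_z$ has no pole either.

*Step 4: separating the two conditions.* By Step 1, $W_\eta$ expands in integer powers of $\eta$. So we may separate integer from half-odd powers of $\eta$ in (5.3). At $v=0+$, modulo $\varepsilon^6$ and up to $O(\eta^{M-c})$, this gives
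$$\theta_1\Psi_zW_\eta=-\kappa_1(0)w,\qquad(\theta-\theta_0)\Psi_zW_\eta=\mathcal D^\circ+\kappa_0(0)w .$$
Since $w=O(\varepsilon^4)$ and $\kappa_1=O(\varepsilon)$, the first equation gives $\Psi_zW_\eta=O(\varepsilon^4)$, with the same kind of error in $\eta$. We may therefore replace $\theta_0$ by $z$ in the second.

Now let $\eta\to0$ and use (5.2). The operator $\theta-z$ becomes $\xi$. By (2.2) and (5.4), $\kappa_0(0)$ becomes $\varepsilon\sum_k\zeta_{3/2-k}\,\partial_j^k/k!+O(\varepsilon^3)$. At $j=0$ the right side is thus $\alpha^{-3}\zeta_{-5/2}\varepsilon^5+O(\varepsilon^6)$. The factor $U^{1/2}$ affects neither conclusion. □

**6. Computing the coefficients.**

LEMMA 6.1. $b(t)=\hat\beta(t)+c_5t^{-5/4}+O(t^{-3/2})$.

PROOF. By (3.1), derivatives of $q$ of order $d\ge2$ are $O(\varepsilon^{2d-4})$. In Lemma 5.1 we may therefore discard any monomial of $\log\Psi$ which has degree $d\ge1$ in $(\xi,\theta)$ and carries a factor $\varepsilon^k$ with $k+2d\ge8$. We may also discard the constant term, which is $O(\varepsilon)$.

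To evaluate (5.1), use (2.2), the series $\chi(y)=y^2/24+O(y^4)$, and the finite-part integral
$$\int_0^iu^{-a-1}(\xi i-\theta u)^d\,du=i^{d-a}\sum_{l=0}^d\binom dl\frac{\xi^{d-l}(-\theta)^l}{l-a}.$$
What remains of $\log\Psi$ is $A\xi+B\theta+Q$, where
$$A=\tfrac12+2\zeta_{-1/2}\varepsilon-\tfrac23y_1\varepsilon^3+\tfrac25y_3\varepsilon^5,\qquad B=2\zeta_{-1/2}\varepsilon+\tfrac1{12}\varepsilon^2+2y_1\varepsilon^3-\tfrac23y_3\varepsilon^5,$$
$$Q=\frac{\xi^2}{24}+\varepsilon\zeta_{-3/2}\Big(\xi^2+2\xi\theta-\frac{\theta^2}3\Big)+\varepsilon^3y_2\Big(-\frac{\xi^2}3+2\xi\theta+\theta^2\Big)+\varepsilon\zeta_{-5/2}\Big(\frac{\xi^3}3+\xi^2\theta-\frac{\xi\theta^2}3+\frac{\theta^3}{15}\Big),$$
$$y_1=\tfrac14\zeta_{1/2}+\tfrac12\zeta_{-3/2},\qquad y_2=\tfrac14\zeta_{-1/2}+\tfrac12\zeta_{-5/2},\qquad y_3=\tfrac1{32}\zeta_{3/2}+\tfrac58\zeta_{-1/2}+\tfrac18\zeta_{-5/2}.$$

The operator $e^{A\xi+B\theta}$ moves the point of evaluation to $(x_*,t_*)=(x+A,\ t-LB)$. Put $\Delta=x_*-\alpha\sqrt{t_*}$. The binomial series gives
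$$b(t)=\alpha\sqrt t+\Delta-A-B-\frac{B^2\varepsilon^2}{\alpha^2}+O(\varepsilon^6),\qquad t_*^{-1/2}=\frac{2\varepsilon^2}\alpha\Big(1+\frac{4\zeta_{-1/2}}{\alpha^2}\varepsilon^3+O(\varepsilon^4)\Big).\tag{6.1}$$
Renormalize $q$ to be $t_*^{3/2}(h-g)$. The term $Q^2$ is negligible, so at $(x_*,t_*)$ Lemma 5.1 reads
$$q+Qq=O(\varepsilon^4),\qquad\xi q+\xi Qq=\alpha^{-3}\zeta_{-5/2}\varepsilon^5+O(\varepsilon^6).\tag{6.2}$$

Since $\xi q=2\alpha\Delta+O(\varepsilon^2)$, we first get $\Delta=O(\varepsilon^2)$. Put $e_k=a_kI_{2+k/2}\,t^{-k/4}$, a constant multiple of $\varepsilon^k$. Then (3.1) gives
$$q=\frac{I_4}{12}+\sum_{k=0}^3e_k+O(\varepsilon^4),\qquad\xi q=2\alpha\Delta+t_*^{-1/2}\Big(\frac{I_5}{12}+\sum_{k=0}^3e_k\frac{I_{3+k/2}}{I_{2+k/2}}\Big)+O(\varepsilon^6).$$
For $i+k\ge2$ it also gives
$$t_*^{(i+k)/2-1}\,\xi^i\theta^kq=\alpha^{-k}\big(I_{i+2k}-2^kk!\,I_i\mathbf 1_{i\le1}\big)+O(\varepsilon^3),$$
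with error $O(\varepsilon^4)$ when $k=0$. These errors are small enough, because every $\theta$ in $Q$ comes with a factor $\varepsilon$. By the recurrence for $I_a$, the main terms are as follows.

| $i+k$ | $k=0$ | $k=1$ | $k=2$ | $k=3$ |
|---|---|---|---|---|
| 2 | $2\alpha$ | $2\alpha$ | $2\alpha$ | |
| 3 | $2+2\alpha^2$ | $8+2\alpha^2$ | $16+2\alpha^2$ | $26+2\alpha^2$ |
| 4 | $8\alpha+2\alpha^3$ | $\frac8\alpha+16\alpha+2\alpha^3$ | $\frac{48}\alpha+26\alpha+2\alpha^3$ | $\frac{144}\alpha+38\alpha+2\alpha^3$ |

The first equation of (6.2) now yields
$$e_0=-\frac{I_4+\alpha}{12},\quad e_1=-\frac{16\alpha}3\zeta_{-3/2}\,\varepsilon,\quad e_2=0,\quad e_3=-\Big(\frac{16\alpha}3y_2+\frac{152+64\alpha^2}{15\alpha}\zeta_{-5/2}\Big)\varepsilon^3 .$$
For the second equation, the table gives
$$t_*^{1/2}\,\xi Qq=\frac{I_3}{24}+\frac{38+16\alpha^2}3\zeta_{-3/2}\,\varepsilon+\Big(\frac{94+16\alpha^2}3y_2+\frac{48\alpha^{-2}+376+64\alpha^2}{15}\zeta_{-5/2}\Big)\varepsilon^3+O(\varepsilon^4).$$
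Substitute $I_3=2+2\alpha^2$, $I_4=8\alpha+2\alpha^3$, $I_5=8+16\alpha^2+2\alpha^4$, and $I_{9/2}/I_{7/2}=\alpha+7/(2r)$. The second equation becomes
$$2\alpha\Delta+t_*^{-1/2}\Big(\frac{\alpha^2}2+G_1\varepsilon+G_3\varepsilon^3\Big)=\alpha^{-3}\zeta_{-5/2}\varepsilon^5+O(\varepsilon^6),$$
where
$$G_1=\frac{38+16\alpha^2-16\alpha r}3\zeta_{-3/2},\qquad G_3=\Big(\frac{47}6-\frac{14\alpha}{3r}\Big)\zeta_{-1/2}+\Big(\frac{153}5+\frac{16}{5\alpha^2}-\frac{532+364\alpha^2}{15\alpha r}\Big)\zeta_{-5/2}.$$
Solving for $\Delta$ and using (6.1), we obtain
$$\begin{aligned}b(t)={}&\alpha\sqrt t-\frac12-4\zeta_{-1/2}\,\varepsilon-\frac7{12}\varepsilon^2-\Big(\frac43y_1+\frac{G_1}{\alpha^2}\Big)\varepsilon^3-\frac{4\zeta_{-1/2}^2}{\alpha^2}\varepsilon^4\\&+\Big(\frac4{15}y_3+\frac{\zeta_{-5/2}}{2\alpha^4}-\frac{3G_3+7\zeta_{-1/2}}{3\alpha^2}\Big)\varepsilon^5+O(\varepsilon^6).\end{aligned}$$
Putting $\varepsilon=\sqrt{\alpha/2}\;t^{-1/4}$ gives $c_1,\dots,c_5$. □

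**7. Proof of Theorem 1.2.** Let $L=2\sqrt n/\alpha$, and take $x=b(n)+y$ with $|y|\le n^{-5/4}$. Then $T(x)-n=O(x^{-3/2})$ and $T''(x)=2/\alpha^2+O(x^{-3/2})$. Since $\tau_0=1$, we also have $T'(x)=L+O(x^{-1/2})$. So for $j\le\sqrt x$,
$$\frac{T(x+j)-n-j}2=\frac{j\sqrt n}\alpha+\frac{j^2}{2\alpha^2}-\frac j2+O(jx^{-1/2}).$$
The function $\omega$ is Lipschitz, and $d_0'(0+)=2\alpha^4$. With (2.2), this gives
$$2p_1(m_j)\mu_j=2\alpha^4x^{-3}\sqrt{2/\pi}\;L^{-5/2}j^{-3/2}\Big[\omega\Big(\frac{j\sqrt n}\alpha+\frac{j^2}{2\alpha^2}-\frac j2\Big)+O(jx^{-1/2})\Big].$$

Sum over $j\le\sqrt x$. The errors $\sum_{j\le\sqrt x}j^{-1/2}x^{-1/2}$ and the missing tail $\sum_{j>\sqrt x}j^{-3/2}$ are both $O(n^{-1/8})$. Also
$$\sqrt{2/\pi}\,L^{-5/2}=\frac{\alpha^{5/2}}{4\sqrt\pi}n^{-5/4},\qquad R(x,n)=2\alpha^4x^{-3}y\,\big(1+O(x^{-1/2})\big).$$
Lemma 4.2 therefore becomes
$$C(x,n)-\frac xn=-2\alpha^4x^{-3}\Big[y-\Phi(\sqrt n/\alpha)\,n^{-5/4}+O(n^{-11/8})\Big].$$
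By Lemma 1.1, the left side is positive exactly when $x<\beta_n$. Since $|\Phi|<.04$, the change of sign occurs within our range of $y$. Hence
$$\beta_n=b(n)+\Phi(\sqrt n/\alpha)\,n^{-5/4}+O(n^{-11/8}),$$
and Lemma 6.1 completes the proof. □
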